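# Do Small Action Spaces Make Contracts Learnable?

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal wants a nearly optimal bounded contract for an agent with $n$ unknown actions and $m$ outcomes. She may try contracts that pay at most $Q$, and she sees only the outcomes. The best known algorithm for small action spaces uses on the order of $m^n$ queries and payments as large as $m$. It has been open whether polynomially many queries in $n$ and $m$ suffice, and whether large payments are needed.

We determine the query complexity of finding an $\varepsilon$-optimal contract. For all sufficiently small $\varepsilon$, and up to a factor polynomial in $m/\varepsilon$, it is

$$
\exp\Big(\Theta\Big(\frac{m}{Q^2}+m\ln\Big(1+\min\Big\{\frac nm,\frac1\varepsilon\Big\}\Big)\Big)\Big).
$$

In particular, $2^{O(n)}m^2/\varepsilon^4$ queries suffice with payments up to $\sqrt m$. The exponential dependence on $n$ cannot be removed at any payment level. With payments up to $1$, three actions already force $2^{\Omega(m)}$ queries. Our algorithm reconstructs the agent's utility function from subgradients on random low-dimensional sets of contracts. We also show that for a heterogeneous population, two actions per agent give the same minimax regret exponent as arbitrarily many.

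## 1 Introduction

In the hidden-action model, a principal promises a payment for each outcome of a project. An agent then privately takes a costly action, which determines the distribution of the outcome. If the actions are known, linear programming finds an optimal contract. Otherwise the principal has to experiment: she offers contracts and watches the outcomes.

Ho, Slivkins and Vaughan [HSV16] began the study of this learning problem. For contracts in $[0,1]^m$, where $m$ is the number of outcomes, Zhu et al. [ZBY+23] obtained regret $\tilde O(\sqrt m\,T^{1-1/(2m+1)})$ over $T$ rounds. Ai, Simchi-Levi and Zhong [ASZ26] recently showed that the minimax regret is $\tilde\Theta(T^{m/(m+1)})$ for every fixed $m$. The hard instances in both papers have a number of actions that is exponential in $m$. Zhu et al. therefore asked what can be achieved when the action space is small.

Bacchiocchi, Castiglioni, Marchesi and Gatti [BCMG24] answered this question for a constant number $n$ of actions. Their query complexity has a factor $m^n$, and their regret is $\tilde O(m^nT^{4/5})$, up to factors polynomial in the instance size. To compete with contracts in $[0,1]^m$, their algorithm experiments with contracts that pay as much as $m$ on a single outcome.

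### 1.1 Our Results

Two parts of the question remain. The bound $m^n$ stops being polynomial as soon as $n$ grows, while the known lower bounds need exponentially many actions.

> *Can a nearly optimal bounded contract be learned with polynomially many queries in the numbers of actions and outcomes?*

Also, the model of Zhu et al. does not allow payments above $1$, even during exploration.

> *How much must the principal be prepared to pay in her experiments?*

#### Query Complexity with Few Actions

We answer both questions with one formula. Let $Q$ be the largest payment allowed in a query, let $\varepsilon$ be the target error, and define

$$
\Phi=\frac{m}{Q^2}+m\ln\Big(1+\min\Big\{\frac nm,\frac1\varepsilon\Big\}\Big). \tag{1}
$$

Then $e^{O(\Phi)}m^2/\varepsilon^4$ queries suffice (Theorem 3.1), and $e^{\Omega(\Phi)}$ are necessary (Theorem 4.1). When $n\le m$, we have $\Phi=\Theta(n+m/Q^2)$. This has three consequences.

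- With $Q=\sqrt m$, the factor $m^n$ of [BCMG24] improves to $2^{O(n)}$. The regret becomes $2^{O(n)}\cdot\tilde O(\sqrt m\,T^{4/5})$.
- No algorithm is polynomial in both $n$ and $m$, even for constant $\varepsilon$ and unlimited payments.
- For a small constant $\varepsilon$ and $n\ge3$, $\mathrm{poly}(m)$ queries suffice if and only if $n=O(\log m)$ and $Q=\Omega(\sqrt{m/\log m})$.

We do not optimize the constants in the exponent or the polynomial factor.

#### Summary of Techniques

We build on the method of Chen, Chen, Deng and Huang [CCDH24], who studied agents satisfying stochastic dominance and diminishing returns. Their idea is to learn the instance instead of searching a grid of contracts. They read contract queries as subgradient queries to a convex function. They refine an empirical instance by a win-win argument, in which every failed test reveals a new action. Finally, they robustify the empirical optimum against the remaining error.

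Their assumptions ensure that a few lines in contract space, the threshold contracts, reveal almost the whole instance. Without those assumptions, an important action can be invisible on these lines. We need another place to look.

Our main new ingredient is a *random box*. We split the outcomes at random into $n$ groups, give each outcome a random sign, and draw a random base contract. The box consists of the contracts obtained by moving all payments in a group by a common amount, in the directions given by the signs. It has only $n$ parameters and does not depend on the instance. Yet for any bounded contract $p$, with probability $e^{-O(n+m/Q^2)}$, the box contains a contract that gives the agent *exactly* the same incentives as $p$.

Inside a box, the win-win argument applies. By convexity, it is enough to test the corners of the empirical best-response regions, of which there are $2^{O(n)}$. Either the empirical instance is accurate on the entire box, or a corner reveals a new action. Exactness matters here. Discretizing the box would cost $\varepsilon^{-\Theta(n)}$, whereas the number of corners does not depend on $\varepsilon$.

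#### Heterogeneous Agents

The model of [ZBY+23, ASZ26] also allows a fresh agent to be drawn from an unknown population in each round. In this case few actions do not improve the regret exponent. We prove a lower bound of $\Omega(T^{m/(m+1)})$ when every agent has at most two actions (Theorem 4.3). This matches the upper bound of [ASZ26] for arbitrary action spaces, up to logarithmic factors.

### 1.2 Further Related Work

**Learning Structured Instances.** Cohen, Deligkas and Koren [CDK22] learn a restricted class of contracts under stochastic dominance. The results of [CCDH24] allow infinitely many actions, but need these actions to be ordered. Poiani, Bernasconi and Celli [PBC26] obtain regret of order $T^{2/3}$ for two actions and one-dimensional types. In Theorem 4.3, by contrast, agents also differ in their outcome distributions. See [DFT26] for a survey.

**Learning from Best Responses.** Learning in Stackelberg games goes back to [LCM09]. Peng et al. [PSTZ19] test vertices of best-response regions, and prove an exponential lower bound for general games. Vertex testing also appears in [BCMG24] and, for piecewise linear convex functions, in Cheng's linear support algorithm [Che88]. Lower bounds for general games do not transfer directly to contracts, where the two parties' utilities are tied together by the payments.

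**High-Dimensional Geometry.** The quantity $\sqrt{m/\log m}$ also governs oracle algorithms for the diameter of a convex body [BGK+01, KN08]. Our random grouping is the CountSketch matrix [CCF04], and its analysis uses a pigeonhole step familiar from partial coloring [Bec81].

## 2 Preliminaries

**Notations.** We write $\mathbf 1$ for the all-ones vector, $e_\omega$ for the point mass at outcome $\omega$, and $\|\cdot\|_F$ for the Frobenius norm. Constants are absolute unless stated otherwise.

### 2.1 Basic Model

The outcomes are $0,\dots,m-1$, and the principal knows her values $v\in[0,1]^m$. The agent has a set $A$ of at most $n$ actions. Action $a$ has an outcome distribution $f_a$ and a cost $c_a\in[0,1]$. Some action has cost zero.

A contract is a vector $p\in\mathbb R_{\ge0}^m$. It is *bounded* if $p\in[0,1]^m$. The agent's utility from action $a$ is

$$
\ell_a(p)=f_a\cdot p-c_a .
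$$

He takes a maximizer $a^*(p)$, breaking ties first in the principal's favor and then by a fixed order. The principal's utility and benchmark are

$$
u(p)=f_{a^*(p)}\cdot(v-p),\qquad \mathrm{OPT}=\sup_{p\in[0,1]^m}u(p).
$$

A benchmark with payments up to $H\ge1$ reduces to this one by dividing all values, costs and payments by $H$.

### 2.2 Query Complexity Model

The learner knows $v$, the bound $n$, and a payment cap $Q\in[1,\infty]$. A query is a contract $p$ with all payments at most $Q$. The answer is an independent sample from $f_{a^*(p)}$.

Let $N(n,m,Q,\varepsilon)$ be the least number of adaptive queries with which some algorithm, on every instance and with probability at least $2/3$, outputs a bounded contract of utility at least $\mathrm{OPT}-\varepsilon$. The *regret* of an algorithm that offers $p_1,\dots,p_T$ is $T\cdot\mathrm{OPT}-\mathbf E\sum_t u(p_t)$.

### 2.3 Representing an Instance by the Agent's Utility

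For a nonempty set $B\subseteq A$, let

$$
U_B(p)=\max_{a\in B}\ell_a(p),\qquad U=U_A .
$$

The function $U$ is convex and piecewise linear, with $U(0)=0$. The vector $f_{a^*(p)}$ is a subgradient of $U$ at $p$. Both $U$ and every $\ell_a$ are $1$-Lipschitz in the $\ell_\infty$ norm.

We call contracts $p$ and $q$ *equivalent* if $f_a\cdot(q-p)$ is the same for all $a\in A$. Equivalent contracts satisfy

$$
U(p)-U_B(p)=U(q)-U_B(q)\quad\text{for every nonempty }B\subseteq A. \tag{2}
$$

## 3 Learnability with Few Actions

**Theorem 3.1.** *Let $\varepsilon,\delta\in(0,1/2)$, and let $\Phi$ be as in (1). There is an algorithm that makes at most*

$$
e^{O(\Phi)}\cdot\frac{m^2\ln^2(1/\delta)}{\varepsilon^4}
$$

*queries, with payments at most $Q$, and with probability at least $1-\delta$ outputs a bounded contract of utility at least $\mathrm{OPT}-\varepsilon$.*

Exploring and then committing gives the next bound (Appendix A.1).

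**Corollary 3.2.** *With $Q=\sqrt m$, regret $2^{O(n)}\sqrt m\,T^{4/5}\ln^2T$ is achievable for every $T\ge3$.*

**Algorithm Outline.** A *box with $k$ parameters* is the image of a cube in $\mathbb R^k$ under an affine map into contract space. The algorithm first chooses a family of boxes. It then builds a list of affine functions, one for each action discovered. Their maximum $\tilde U$ is the empirical version of $U$.

Given a box and a function in the list, the *cell* of that function is the polytope of parameters at which it attains $\tilde U$. The *corners* of the box are the contracts that correspond to vertices of cells. The algorithm tests each corner with a *probe*, which estimates the affine function $\ell_a$ of the action taken there (Lemma 3.5).

Set $\tau=\varepsilon^2/80$ and $R=\min\{Q/8,\sqrt m\}$. Let $C_0$ be the constant in Lemma 3.3. The pseudo-code covers $n\le m/\varepsilon$. For larger $n$, a grid suffices (Section 3.5).

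> **Step I: Initialization**
>
> 1. If $n\le m$ and $Q\ge8$, draw $\lceil e^{C_0(n+m/R^2)}(n+\ln(2/\delta))\rceil$ independent random boxes (Definition 1), and set $L=8R$.
> 2. Otherwise, use the single box $[0,1]^m$, and set $L=1$.
> 3. Probe the zero contract, and start the list with the result.
>
> **Step II: Iterative Refinement.** For each box in turn:
>
> 1. Compute its corners for the current list, and probe them one at a time.
> 2. If the probe at a corner $q$ returns $\tilde\ell$ with $\tilde\ell(q)>\tilde U(q)+2\tau$, add $\tilde\ell$ to the list and restart this box. If the list now has more than $n$ functions, stop and return the zero contract.
> 3. If no corner causes an addition, go to the next box.
>
> **Step III: Robustification**
>
> 1. Writing $p^+=p+\frac\varepsilon2(v-p)$, find $\tilde p\in[0,1]^m$ that maximizes $\tilde U(p^+)-\tilde U(p)$.
> 2. Return $\tilde p^{+}$.

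In both cases of Step I, every box lies in $[0,L]^m$, and $1\le L\le\min\{Q,8\sqrt m\}$.

### 3.1 Design and Analysis of the Initialization Step

For $r>0$, consider the probability density

$$
\phi_r(x)=\frac{3}{2r^3}\,(r-|x|)_+^2 .
$$

Its bounded support keeps payments below the cap. Its quadratic decay at the endpoints makes it insensitive to small shifts.

**Definition 1 (Random Box).** Let $n\le m$ and $R\ge1$. Draw independently:

- a matrix $S\in\mathbb R^{m\times n}$ with independent rows, each having one nonzero entry, which is a uniform sign in a uniform column;
- a vector $y\in\mathbb R^m$ with independent coordinates of density $\phi_{R+1}$;
- a vector $w'\in\mathbb R^m$ with independent coordinates of density $\phi_R$.

The random box is

$$
K=\{\,4R\mathbf 1+y-w'+Sx:\ x\in[-R,R]^n\,\}.
$$

Every coordinate of $y-w'+Sx$ has absolute value at most $3R+1\le4R$. Hence $K\subseteq[0,8R]^m$.

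**Lemma 3.3 (Random Box).** *There is a constant $C_0$ such that, for every instance with at most $n\le m$ actions and every $p\in[0,1]^m$, the box $K$ contains a contract equivalent to $p$ with probability at least $e^{-C_0(n+m/R^2)}$.*

The proof is in Section 3.6. The lemma implies that any action that matters for bounded contracts is visible in the boxes.

**Lemma 3.4.** *With probability at least $1-\delta/2$, the union $\mathcal K$ of the boxes from Step I satisfies*

$$
\max_{[0,1]^m}\,(U-U_B)\le\max_{\mathcal K}\,(U-U_B)\quad\text{for every nonempty }B\subseteq A. \tag{3}
$$

*Proof.* If $\mathcal K=[0,1]^m$, there is nothing to prove. Otherwise, for each $B$, fix a maximizer $p_B$ of the left-hand side. By Lemma 3.3, the probability that no box contains a contract equivalent to $p_B$ is at most $e^{-n}\delta/2$. Take a union bound over the at most $2^n$ sets $B$, and apply (2). ∎

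### 3.2 Analysis of the Iterative Refinement Step

Outcomes do not directly show the cost of an action. We recover it by integrating subgradients along a segment from the origin.

**Lemma 3.5 (Probe).** *Let $q\in[0,L]^m$ and $\eta\in(0,1/2)$. Using $O(L^2(m+\ln(1/\eta))/\tau^2)$ queries in $[0,L]^m$, one can compute an affine function $\tilde\ell$ such that, with probability at least $1-\eta$,*

$$
|\tilde\ell(p)-\ell_{a^*(q)}(p)|\le\tau\quad\text{for all }p\in[0,L]^m .
$$

*Proof.* The function $t\mapsto U(tq)$ vanishes at $0$. Its derivative is $f_{a^*(tq)}\cdot q$ at all but finitely many $t$. So if we draw $t$ uniformly from $[0,1]$, query $tq$, and observe $\omega$, then $\mathbf E\,q_\omega=U(q)$. By Hoeffding's inequality, an average $\hat U$ of $O(L^2\ln(1/\eta)/\tau^2)$ such samples is within $\tau/2$ of $U(q)$ with probability at least $1-\eta/2$.

Next, query $q$ repeatedly, and let $\hat f$ be the empirical distribution. On $m$ points, $O((m+\ln(1/\eta))/\theta^2)$ samples give $\ell_1$ error at most $\theta$ with probability at least $1-\eta/2$ [Can20]. Use $\theta=\tau/(2L)$.

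Return $\tilde\ell(p)=\hat U+\hat f\cdot(p-q)$. The claim follows because $\ell_{a^*(q)}(p)=U(q)+f_{a^*(q)}\cdot(p-q)$ and $\|p-q\|_\infty\le L$. ∎

We call a probe *accurate* if it meets this guarantee.

**Lemma 3.6.** *Suppose that (3) holds and all probes are accurate. Then the list never has more than $n$ functions. At the end of Step II, $|U-\tilde U|\le5\tau$ on $[0,1]^m$.*

*Proof.* Let $B$ be the set of true actions that the listed functions estimate. At all times,

$$
|\tilde U-U_B|\le\tau\quad\text{on }[0,L]^m. \tag{4}
$$

Suppose that a corner $q$ causes an addition. Then

$$
\ell_{a^*(q)}(q)\ge\tilde\ell(q)-\tau>\tilde U(q)+\tau\ge U_B(q).
$$

So $a^*(q)\notin B$. The listed functions therefore estimate distinct actions, and there are at most $n$ of them.

Suppose instead that no corner of a box causes an addition. Then $U\le\tilde U+3\tau$ at all its corners. On each cell, $\tilde U$ is affine in the parameters, so $U-\tilde U$ is convex and is maximized at a vertex. Thus $U\le\tilde U+3\tau$ on the whole box. This remains true later, because $\tilde U$ only increases.

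At the end, (4) gives $U-U_B\le4\tau$ on $\mathcal K$. By (3), the same holds on $[0,1]^m$. Since $U\ge U_B$, another use of (4) finishes the proof. ∎

**Lemma 3.7.** *If $n\le m/\varepsilon$, the algorithm makes at most $e^{O(\Phi)}\ln(1/\delta)$ probes.*

*Proof.* Here $\Phi=m/Q^2+m\ln(1+n/m)$, so $n+1\le e^\Phi$. Each pass over the corners either finishes a box or adds a function. The number of passes is thus at most $n$ plus the number of boxes.

In a box with $k$ parameters, each cell is defined by at most $n+2k$ inequalities. Hence there are at most $n\binom{n+2k}{k}$ corners.

If $n\le m$ and $Q\ge8$, then $k=n$, which gives at most $n8^n$ corners. Also $n\ln2\le\Phi$ and $m/R^2\le64m/Q^2+1$. So there are $e^{O(\Phi)}\ln(1/\delta)$ boxes, each with $e^{O(\Phi)}$ corners.

Otherwise there is one box, with $k=m$ and at most $n\,(e(2+n/m))^m$ corners. Since $Q<8$ or $n>m$, we have $m=O(\Phi)$. The number of corners is again $e^{O(\Phi)}$. ∎

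### 3.3 Analysis of the Robustification Step

Moving a contract slightly toward $v$ is the robustification of [DRT21, CCDH24]. It descends from a price-rounding argument attributed to Nisan. We state it in terms of $U$.

**Lemma 3.8.** *If $|U-\tilde U|\le\varepsilon^2/16$ on $[0,1]^m$, then Step III returns a bounded contract of utility at least $\mathrm{OPT}-\varepsilon$.*

*Proof.* If $p$ is bounded, so is $p^+$. Let $D(p)=\frac2\varepsilon\,(U(p^+)-U(p))$. The subgradient inequalities at $p$ and at $p^+$ give

$$
u(p)\ \le\ D(p)\ \le\ f_{a^*(p^+)}\cdot(v-p)=\frac{u(p^+)}{1-\varepsilon/2}.
$$

Replacing $U$ by $\tilde U$ changes $D$ by at most $\varepsilon/4$. Hence $D(\tilde p)\ge\sup_pD(p)-\varepsilon/2\ge\mathrm{OPT}-\varepsilon/2$. Since $\mathrm{OPT}\le1$,

$$
u(\tilde p^{+})\ge(1-\varepsilon/2)(\mathrm{OPT}-\varepsilon/2)\ge\mathrm{OPT}-\varepsilon .\qquad∎
$$

### 3.4 Discussion

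**Where the Saving Comes From.** When best-response regions are intersected with an $m$-dimensional simplex, as in [BCMG24], they can have $m^{\Omega(n)}$ vertices for $n\ll m$. These vertices come from the many faces of the simplex. A random box has only $2n$ boundary constraints, however many outcomes there are.

**Computation.** Corners are found by solving linear systems. Step III solves one linear program for each listed function $\tilde\ell$: it maximizes the concave function $\tilde\ell(p^+)-\tilde U(p)$. Thus the computation, like the number of queries, is exponential only in $\Phi$.

### 3.5 Proof of Theorem 3.1

**The Case $n\le m/\varepsilon$.** Let $P=e^{O(\Phi)}\ln(1/\delta)$ be the bound in Lemma 3.7. Run each probe with $\eta=\delta/(2P)$. With probability at least $1-\delta$, all probes are accurate and (3) holds. Since $5\tau=\varepsilon^2/16$, Lemmas 3.6 and 3.8 give the approximation guarantee. As $L^2\le64m$, the number of queries is

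$$
P\cdot O\Big(\frac{m\,(m+\ln(P/\delta))}{\varepsilon^4}\Big)\le e^{O(\Phi)}\,\frac{m^2\ln^2(1/\delta)}{\varepsilon^4}.
$$

**The Case $n>m/\varepsilon$.** Set $L=1$, and probe every point of a uniform grid of $[0,1]^m$ with spacing $1/\lceil1/\tau\rceil$. This takes $P=e^{O(\Phi)}$ probes, since $\Phi\ge m\ln(1+1/\varepsilon)$. Let $\tilde U$ be the maximum of all the returned functions.

If the probes are accurate, then $\tilde U\le U+\tau$. Moreover, for a grid point $q$ with $\|p-q\|_\infty\le\tau$,

$$
\tilde U(p)\ge\ell_{a^*(q)}(p)-\tau\ge U(q)-2\tau\ge U(p)-3\tau .
$$

Run Step III and conclude as in the first case. ∎

### 3.6 Proof of Lemma 3.3

Choose $\Pi\in\mathbb R^{n\times m}$ with orthonormal rows whose span contains every $f_a$. Let $M=\Pi S$, and consider the event

$$
\mathcal E:\qquad \Pi(y-p-w')\in M\,[-R,R]^n .
$$

On $\mathcal E$, some $x\in[-R,R]^n$ satisfies $\Pi(y-p-w'+Sx)=0$. The corresponding contract $q\in K$ has $f_a\cdot(q-p)=4R$ for every $a$, so it is equivalent to $p$.

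To bound $\Pr[\mathcal E]$, we first show that $M$ is often far from singular. We then bound the probability of $\mathcal E$ as if $y$ were centered at $p$. Finally, we undo this shift.

**Lemma 3.9.** *With probability at least $\frac14(32e)^{-n}$,*

$$
\det(M)^2\ge\tfrac12e^{-n}\qquad\text{and}\qquad\|M\|_F^2\le32n. \tag{5}
$$

*Proof.* By the Cauchy–Binet formula, $\det M=\sum_I\det(\Pi_I)\det(S_I)$. Here $I$ ranges over sets of $n$ outcomes, and it selects columns of $\Pi$ and rows of $S$.

If $I\ne I'$, flipping the sign of a row in $I\setminus I'$ shows that $\mathbf E[\det S_I\det S_{I'}]=0$. Also, $\det(S_I)^2$ is $1$ if the rows in $I$ use distinct columns, and $0$ otherwise. Finally, $\sum_I\det(\Pi_I)^2=\det(\Pi\Pi^\top)=1$. Therefore

$$
\mathbf E\det(M)^2=\frac{n!}{n^n}\ge e^{-n}. \tag{6}
$$

Let $X=\|M\|_F^2$. Condition on the column chosen by each row of $S$, which partitions the outcomes into groups $G_1,\dots,G_n$. Then $X=\|J\sigma\|_2^2$, where $\sigma$ is the vector of signs and

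$$
J\sigma=(\Pi\sigma_{G_1},\dots,\Pi\sigma_{G_n}).
$$

Here $\sigma_G$ is $\sigma$ with the coordinates outside $G$ set to zero. The linear map $J$ has operator norm at most $1$, and $\|J\|_F^2=\|\Pi\|_F^2=n$. So the eigenvalues $\lambda_i$ of $JJ^\top$ lie in $[0,1]$ and sum to $n$. For a standard Gaussian vector $\xi$,

$$
\mathbf E_\sigma e^{X/4}=\mathbf E_\xi\mathbf E_\sigma e^{\xi\cdot J\sigma/\sqrt2}\le\mathbf E_\xi e^{\|J^\top\xi\|_2^2/4}=\prod_i(1-\lambda_i/2)^{-1/2}\le2^{n/2}. \tag{7}
$$

We used $\cosh t\le e^{t^2/2}$, and $1-\lambda/2\ge2^{-\lambda}$ on $[0,1]$.

The AM–GM inequality gives $\det(M)^2\le(X/n)^n$. Since $t\le e^{t/8}$ for $t\ge32$, on the event $X>32n$ we have

$$
\det(M)^2\le e^{X/8}\le e^{X/4-4n}.
$$

By (7), this event contributes at most $2^{n/2}e^{-4n}\le\frac14e^{-n}$ to the expectation in (6). The event $\det(M)^2<\frac12e^{-n}$ contributes at most $\frac12e^{-n}$. So the event (5) contributes at least $\frac14e^{-n}$. On this event $\det(M)^2\le32^n$, which proves the lemma. ∎

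**Lemma 3.10.** *Fix $M$ satisfying (5). Let $w,w'$ be independent vectors with independent coordinates of density $\phi_R$. Then*

$$
\Pr\big[\Pi(w-w')\in M[-R,R]^n\big]\ge e^{-O(n)} .
$$

*Proof.* Tile $\mathbb R^n$ by the parallelepipeds $M(Rj+[0,R)^n)$ for $j\in\mathbb Z^n$. It is enough that $\Pi w$ and $\Pi w'$ fall in the same tile.

We have $\mathbf E\|\Pi w\|_2^2\le nR^2$. So with probability at least $1/2$, the point $\Pi w$ lies in the ball of radius $R\sqrt{2n}$ around the origin. Let $\nu$ be the number of tiles that meet this ball. By Cauchy–Schwarz, the two points share a tile with probability at least $1/(4\nu)$.

To bound $\nu$, use the norm given by $\|z\|_*^2=z^\top(I+MM^\top)^{-1}z$. It satisfies $\|z\|_*\le\|z\|_2$ and $\|Mx\|_*\le\|x\|_2$. Every tile that meets the ball therefore lies in the ellipsoid $\{\|z\|_*\le3R\sqrt n\}$.

By (5) and AM–GM, $\det(I+MM^\top)\le33^n$. The Euclidean unit ball has volume at most $(2\pi e/n)^{n/2}$. So the ellipsoid has volume at most $R^n(33\cdot18\pi e)^{n/2}$. Each tile has volume $R^n|\det M|\ge R^ne^{-n/2}/\sqrt2$. Hence $\nu\le e^{O(n)}$. ∎

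The shift is controlled by a one-dimensional calculation, given in Appendix A.2.

**Lemma 3.11.** *Let $R\ge1$ and $t\in[0,1]$. The density $\phi_R(\cdot-t)$ vanishes wherever $\phi_{R+1}$ does, and*

$$
\int\frac{\phi_R(x-t)^2}{\phi_{R+1}(x)}\,dx\le1+\frac{720}{R^2}.
$$

We now combine the three lemmas. Let $\Pr'$ be the law in which $S$ and $w'$ are as before, but $y=p+w$, where $w$ has independent coordinates of density $\phi_R$. Lemmas 3.9 and 3.10 give $\Pr'[\mathcal E]\ge e^{-O(n)}$.

Let $\Lambda$ be the density of $\Pr'$ with respect to the true law. Lemma 3.11 and independence give $\mathbf E\Lambda^2\le e^{720m/R^2}$. By Cauchy–Schwarz,

$$
\Pr{}'[\mathcal E]^2=\big(\mathbf E[\Lambda\mathbf 1_{\mathcal E}]\big)^2\le e^{720m/R^2}\,\Pr[\mathcal E].
$$

Thus $\Pr[\mathcal E]\ge e^{-O(n+m/R^2)}$. ∎

## 4 Hardness of Learning with Few Actions

We first show that both terms of $\Phi$ are necessary. We then turn to heterogeneous agents. Throughout this section, outcome $0$ has value $0$ and all other outcomes have value $1$.

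**Theorem 4.1 (Hardness for a Single Agent).** *There is a constant $c>0$ such that, for all $n\ge3$, $m\ge4$, $Q\in[1,\infty]$ and $0<\varepsilon\le10^{-5}$,*

$$
N(n,m,Q,\varepsilon)+1\ge c\,e^{c\Phi}.
$$

*Proof Sketch.* We use one family of instances for each term of $\Phi$. Both add a random *hidden action* to a baseline in which the principal earns at most $1/2$. The full proof is in Appendix B.1.

**Family I.** The outcomes are $0$ and $(i,\pm)$ for $i=1,\dots,d$. Let $D$ be uniform on the $2d$ nonzero outcomes. For a uniformly random $s\in\{\pm\}^d$, let $D_s$ be uniform on the outcomes $(i,s_i)$.

| Action | Distribution | Cost |
|---|---|---|
| decoy | $D$ | $1/4$ |
| imitation of the decoy | $\frac12e_0+\frac12D$ | $0$ |
| hidden | $D_s$ | $0.28$ |

The hidden action costs more than the decoy. However, it is easier to tell apart from the imitation, so it is cheaper to incentivize. The agent takes it only if the contract is correlated with $s$. For a fixed contract, this has probability $e^{-\Omega(d/Q^2)}$.

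**Family II.** Let $g\ge16$ be an integer, $\Gamma=\{0,1/g,\dots,1\}$ and $\gamma=1/(100g^2)$. Besides outcome $0$, there are $d$ blocks of three outcomes. Let $D_{i,t}$ be the distribution $((1-t)^2,\,2t(1-t),\,t^2)$ on block $i$, and let $\bar D_i=\frac12(D_{i,0}+D_{i,1})$. Draw $s$ uniformly from $\Gamma^d$.

| Action | Distribution | Cost |
|---|---|---|
| option $(i,t)$, for $t\in\Gamma$ | $D_{i,t}$ | $5/16$ |
| imitation of option $(i,t)$ | $\frac58e_0+\frac38D_{i,t}$ | $0$ |
| decoy $i$ | $\bar D_i$ | $1/4$ |
| imitation of decoy $i$ | $\frac12e_0+\frac12\bar D_i$ | $0$ |
| hidden | $\frac1d\sum_iD_{i,s_i}$ | $5/16-\gamma$ |

The agent takes the hidden action only if at least half of the options $(i,s_i)$ are nearly best responses. The decoys ensure that at most two options per block have this property, however large the payments are. So a fixed contract triggers the hidden action with probability $g^{-\Omega(d)}$. ∎

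Family I also gives a regret bound in the original model of [ZBY+23].

**Corollary 4.2.** *There is a constant $c>0$ such that, for $Q=1$, $m\ge4$ and $T\le\frac12e^{cm}$, every algorithm has regret at least $T/20$ on some instance with three actions.*

In a *population instance*, each query is answered by a fresh agent drawn from an unknown distribution. The learner sees only the outcome, and $u(p)$ includes the expectation over the agent.

**Theorem 4.3 (Hardness for a Population).** *Fix $m\ge3$ and a finite $Q\ge1$. There is $c=c(m,Q)>0$ such that, for every $T$, every algorithm has regret at least $c\,T^{m/(m+1)}$ on some population in which each agent has at most two actions.*

*Proof Sketch.* An agent either stays idle or works, and working has a private distribution $f$ and a private cost. We choose the cost distribution so that the principal's utility is constant on an $(m-1)$-dimensional cube of contracts, in the spirit of [KL03].

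To favor a hidden contract $z$, we perturb the cost distribution near $f\cdot z$, separately for each $f$. Each perturbation affects a whole slab of contracts. But the perturbations add up near $z$ and nearly cancel elsewhere, as in Fourier representations by ridge functions [Bar93]. The full proof is in Appendix B.2. ∎

Every agent in this construction satisfies the two assumptions of [CCDH24]. As a by-product, their polynomial bound does not extend to arbitrary populations of such agents.

## Appendix A: Missing Proofs from Section 3

### A.1 Proof of Corollary 3.2

With $Q=\sqrt m$, we have $\Phi\le n+1$. Set $\varepsilon=\sqrt m\,T^{-1/5}$ and $\delta=1/T$. If $\varepsilon\ge1/2$, always offering the zero contract has regret at most $T\le2\varepsilon T$.

Otherwise, run the algorithm of Theorem 3.1 and offer its output in all remaining rounds. Each query adds at most $1+\sqrt m$ to the regret, and each later round adds at most $2$. The regret is therefore at most

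$$
2^{O(n)}\,\frac{m^{5/2}\ln^2T}{\varepsilon^4}+\varepsilon T+2\delta T\le2^{O(n)}\sqrt m\,T^{4/5}\ln^2T .\qquad∎
$$

### A.2 Proof of Lemma 3.11

Let $a(x)=\sqrt{\phi_R(x-t)}$ and $b(x)=\sqrt{\phi_{R+1}(x)}$. Both have $L^2$ norm $1$. Put $\beta^2=\frac{3}{2(R+1)^3}$ and $\kappa=(1+1/R)^{3/2}\le2^{3/2}$. Then

$$
a(x)/\kappa=\beta\,(R-|x-t|)_+,\qquad b(x)=\beta\,(R+1-|x|)_+ .
$$

Since $|t|\le1$, we have $0\le b-a/\kappa\le2\beta$. This proves the first claim, and it shows that $a\le\kappa b$. Both functions vanish outside $[-R-1,R+1]$, so

$$
\|b-a/\kappa\|_2^2\le8\beta^2(R+1)\le12/R^2 .
$$

Also, $\|a-a/\kappa\|_2=\|b\|_2-\|a/\kappa\|_2\le\|b-a/\kappa\|_2$. The triangle inequality now gives $\|a-b\|_2^2\le48/R^2$. Finally,

$$
\int\frac{a^4}{b^2}=1+\int(a-b)^2\Big(1+\frac ab\Big)^2\le1+(1+\kappa)^2\,\frac{48}{R^2}\le1+\frac{720}{R^2}.\qquad∎
$$

## Appendix B: Missing Proofs from Section 4

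### B.1 Proofs of Theorem 4.1 and Corollary 4.2

**Lemma B.1.** *Let $I_0$ be an instance in which every contract has utility at most $1/2$. Let $I_s$ be obtained from $I_0$ by adding one action that depends on a random $s$. Suppose that $\mathrm{OPT}(I_s)>1/2+\varepsilon$ for all $s$. Suppose also that, for every fixed contract with payments at most $Q$, the added action is a best response with probability at most $\rho$.*

*If an algorithm makes at most $N$ queries and succeeds on every $I_s$ with probability at least $2/3$, then $N+1\ge\frac{2}{3\rho}$.*

*Proof.* Run the algorithm on $I_0$ and on $I_s$ with the same internal and sampling randomness. In the run on $I_0$, the queries and the output are independent of $s$. So, with probability at least $1-(N+1)\rho$, the added action is a best response to none of them. In this event the two runs coincide, and the output has utility at most $1/2$ in $I_s$. Hence $(N+1)\rho\ge2/3$. ∎

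**The Baselines.** Suppose that an action with distribution $F$ and cost $c$ has a zero-cost imitation $(1-\lambda)e_0+\lambda F$. If $p$ incentivizes this action, then $F\cdot p-c\ge\lambda F\cdot p$. So the expected payment is at least $c/(1-\lambda)$.

For every option and every decoy in the two tables, $c/(1-\lambda)=1/2$. Every imitation has expected value at most $1/2$. Thus in both baselines the principal's utility is at most $1/2$.

**Family I.** Consider the contract that pays $0.4$ on the outcomes $(i,s_i)$ and nothing elsewhere. The agent's utility is $0.12$ from the hidden action, $0.1$ from the imitation, and $-0.05$ from the decoy. Hence $\mathrm{OPT}\ge0.6$.

Now fix a contract $p$ with payments at most $Q$. If the hidden action is a best response, comparison with the decoy gives

$$
0.03\le(D_s-D)\cdot p=\frac1{2d}\sum_{i=1}^d s_i\,(p_{i,+}-p_{i,-}).
$$

By Hoeffding's inequality, this has probability at most

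$$
\rho_{\mathrm I}=\exp(-0.0018\,d/Q^2).
$$

**Family II.** Let $r=1/2-\gamma$. Consider the bounded contract that pays nothing on outcome $0$ and pays

$$
r\cdot\big(1-s_i^2,\ \ 1+s_i(1-s_i),\ \ 1-(1-s_i)^2\big)
$$

on block $i$. Its expected payment under $D_{i,t}$ is $r(1-(t-s_i)^2)$. Under $\bar D_i$, it is therefore at most $3r/4$.

The hidden action gives the agent $r-5/16+\gamma=3/16$. An option gives at most $r-5/16$, a decoy at most $3r/4-1/4$, and an imitation at most $3r/8$. All three are less than $3/16$. Hence $\mathrm{OPT}\ge1-r=1/2+\gamma$.

Now fix any contract $p$, with no cap on its payments. Let $U_0$ be the agent's utility from $p$ in the baseline, and define

$$
\Delta_i(t)=U_0+\tfrac5{16}-D_{i,t}\cdot p .
$$

This is a polynomial of degree at most two, and it is nonnegative on $\Gamma$. Because decoy $i$ is available,

$$
\tfrac12\big(\Delta_i(0)+\Delta_i(1)\big)\ge\tfrac1{16}. \tag{8}
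$$

At most two points $t\in\Gamma$ satisfy $\Delta_i(t)\le2\gamma$. Indeed, the Lagrange basis polynomials of any three points of $\Gamma$ are bounded in absolute value by $g^2$ on $[0,1]$. Three such points would give $|\Delta_i|\le6\gamma g^2=0.06$ on $[0,1]$, contradicting (8).

If the hidden action is a best response, then $\frac1d\sum_i\Delta_i(s_i)\le\gamma$. So $\Delta_i(s_i)\le2\gamma$ for at least $d/2$ blocks. By a union bound over sets of blocks, and since $g\ge16$, this has probability at most

$$
2^d(2/g)^{d/2}\le g^{-d/8}=:\rho_{\mathrm{II}} .
$$

**Choice of Parameters.** Outcomes that a construction does not use get probability zero. Family I has three actions. With $d=\lfloor(m-1)/2\rfloor$, it gives $\ln(1/\rho_{\mathrm I})=\Omega(m/Q^2)$.

Family II has $d(2g+4)+1$ actions and $3d+1$ outcomes, and it applies whenever $\gamma>\varepsilon$. Let $x=\min\{n/m,1/\varepsilon\}$. If $n\le36$, then $m\ln(1+x)\le36$, and this term can be absorbed into the constant. Otherwise there are two cases.

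1. If $x\le10^6$, take $g=16$ and $d=\min\{\lfloor(m-1)/3\rfloor,\lfloor(n-1)/36\rfloor\}$. Then $\gamma=1/25600>\varepsilon$ and $d\ge\min\{m,n\}/72$. Also, $m\ln(1+x)\le\min\{n,14m\}$.
2. If $x>10^6$, take $g=\lfloor\sqrt x/20\rfloor$ and $d=\lfloor(m-1)/3\rfloor\ge m/6$. Then $\gamma\ge4/x>\varepsilon$ and $\ln g=\Omega(\ln(1+x))$. The number of actions is at most $mg\le mx\le n$.

In both cases, $\ln(1/\rho_{\mathrm{II}})=\Omega(m\ln(1+x))$. One of the two terms of $\Phi$ is at least $\Phi/2$. Applying Lemma B.1 to the corresponding family proves Theorem 4.1.

For Corollary 4.2, use Family I with $Q=1$ and $T\le1/(2\rho_{\mathrm I})$. By the coupling in Lemma B.1, with probability at least $1/2$ the hidden action is never taken. In this event, every round has $\mathrm{OPT}-u(p_t)\ge0.1$. In all other cases, $\mathrm{OPT}-u(p_t)\ge0$. So the regret, averaged over $s$, is at least $T/20$. ∎

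### B.2 Proof of Theorem 4.3

Let $d=m-1$. In this proof, $C$ denotes constants that depend only on $m$ and $Q$.

**The Baseline.** Every agent can stay idle, which has cost $0$ and gives outcome $0$. Some agents can also work, which has a cost $c$ and an outcome distribution $f$ on $\{1,\dots,d\}$. The vector $f$ lies in the simplex

$$
F=\Big\{f\in\mathbb R^d:\ \sum_if_i=1,\ \ f_i\ge\frac1{2d}\text{ for all }i\Big\}.
$$

The population has three groups, each of probability $1/3$. The first group cannot work. In the second, $f$ is a uniformly random vertex of $F$. In the third, $f$ is uniform on $F$. The cost is independent of $f$, with distribution function

$$
G(t)=\begin{cases}0,&t<1/16,\\ \dfrac1{2(1-t)},&1/16\le t\le1/2,\\ 1,&t>1/2.\end{cases}
$$

For a contract $p$, let $x_i=p_i-p_0$ for $i=1,\dots,d$. An agent who can work does so exactly when $c\le f\cdot x$. Given $f$, the principal's expected utility from such an agent is

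$$
-p_0+(1-f\cdot x)\,G(f\cdot x)\le1/2 .
$$

So the baseline utility is at most $1/3$. It equals $1/3$ at every contract $(0,z)$ with $z\in Z=[1/8,3/8]^d$.

**The Perturbation.** Fix a smooth function $\psi$ supported in $[-1,1]$, with $\psi(0)>0$ and $|\psi'|\le1/2$, that is the $d$-th derivative of a smooth compactly supported function. To obtain one, differentiate a bump function $d$ times, and then translate and rescale.

For $z\in Z$ and $0<h\le1/16$, define the population $I_z$ by changing only the third group. Given $f$, its cost distribution function becomes

$$
G(t)+h\,\psi\Big(\frac{t-f\cdot z}{h}\Big).
$$

This is a valid distribution function, because the change is supported in $[1/16,7/16]$, where $G$ has slope at least $1/2$.

For $f$ uniform on $F$ and $y\in\mathbb R^d$, define

$$
W_i(y)=\mathbf E_f\big[f_i\,\psi(f\cdot y)\big],\qquad V(y)=\sum_{i=1}^d|W_i(y)| .
$$

With $y=(x-z)/h$, the perturbation changes the probability of outcome $i\ge1$ by $\frac h3W_i(y)$. It changes the principal's utility by $\frac h3\sum_i(1-x_i)W_i(y)$. Evaluating this at $p=(0,z)$, and bounding it at any $p\in[0,Q]^m$, gives

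$$
\mathrm{OPT}(I_z)\ge\frac13+\frac{h\,\psi(0)}6,\qquad u_z(p)\le\frac13+\frac{h(1+Q)}3\,V\Big(\frac{x-z}h\Big). \tag{9}
$$

**Cancellation.** The function $V$ is bounded by $\max|\psi|$. We claim that it is also square integrable on $\mathbb R^d$.

Write $\psi(s)=\int\hat\psi(t)e^{\mathrm i ts}\,dt$. The function $\hat\psi$ decays rapidly. Since $\psi$ is a $d$-th derivative, $\hat\psi(t)=O(|t|^d)$ near zero.

Parametrize $F$ by its first $d-1$ coordinates. The map $(t,f)\mapsto\xi=tf$ is injective for $t\neq0$, with Jacobian $|t|^{d-1}$. Therefore $W_j(y)=\int w_j(\xi)\,e^{\mathrm i\xi\cdot y}\,d\xi$, where

$$
w_j(tf)=\frac{f_j\,\hat\psi(t)}{\mathrm{vol}(F)\,|t|^{d-1}}
$$

on the image of this map, and $w_j=0$ elsewhere. The function $w_j$ is integrable, and

$$
\int|w_j(\xi)|^2\,d\xi\le C\int\frac{|\hat\psi(t)|^2}{|t|^{d-1}}\,dt<\infty .
$$

Plancherel's theorem proves the claim. Consequently, for $z$ uniform on $Z$ and every fixed $x$,

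$$
\mathbf E_z\,V\Big(\frac{x-z}h\Big)^2\le4^dh^d\,\|V\|_2^2\le Ch^d. \tag{10}
$$

**Information.** If $V((x-z)/h)=0$, the baseline and $I_z$ have the same outcome distribution under $p$.

Otherwise, some $f\in F$ satisfies $f\cdot x\ge f\cdot z-h\ge1/16$. Then some vertex of $F$ also satisfies $f\cdot x\ge1/16$. Agents of the second group at this vertex work with probability at least $1/2$. So each outcome $i\ge1$ has probability at least $1/(12d^2)$ in both populations. Outcome $0$ has probability at least $1/3$.

Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence, one query contributes at most $Ch^2V((x-z)/h)^2$. Let $\mathbb P_0$ and $\mathbb P_z$ be the laws of the whole interaction in the baseline and in $I_z$. The law $\mathbb P_0$ does not depend on $z$, so the chain rule and (10) give

$$
\mathbf E_z\,\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P_z)\le CTh^{d+2}. \tag{11}
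$$

**Regret.** Let $x^{(t)}$ be the vector of payment differences in round $t$, and let

$$
Y_z=\frac1T\sum_{t=1}^TV\Big(\frac{x^{(t)}-z}{h}\Big).
$$

This random variable is bounded by $\max|\psi|$. By (10), $\mathbf E_z\mathbf E_{\mathbb P_0}Y_z\le Ch^{d/2}$. Pinsker's inequality, Jensen's inequality and (11) then yield

$$
\mathbf E_z\mathbf E_{\mathbb P_z}Y_z\le C\big(h^{d/2}+\sqrt{Th^{d+2}}\big).
$$

Take $h=c'\,T^{-1/(d+2)}$, where $c'=c'(m,Q)\le1/16$ is small enough that the right-hand side is at most $\psi(0)/(4(1+Q))$. By (9), the regret averaged over $z$ is at least

$$
\frac{Th\,\psi(0)}{12}=\frac{c'\psi(0)}{12}\,T^{m/(m+1)} .\qquad∎
$$
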